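# The faster-than problem for semi-Markov processes: one label, unambiguous processes, and unbounded time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pedersen, Fijalkow, Bacci, Larsen and Mardare proved that the faster-than preorder on semi-Markov processes is undecidable. They considered three ways around this: using a single label, using unambiguous processes, and approximating. We prove undecidability with a single label and eleven fixed deterministic delays, where only Positivity-hardness was known. We also prove undecidability for unambiguous processes with bounded integer delays, which refutes the published coNP upper bound. Finally, we give an additive approximation algorithm that needs no time bound.

## 1. Introduction

### Definitions

We use the model of [1, Paper B] and [2]. A *process* consists of:

- a finite set $S$ of states and a finite set of labels;
- rational transition probabilities $\Delta(q)(q',a)$, whose sum over $(q',a)$ is at most $1$;
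- for each state $q$, a probability measure $\rho(q)$ on $[0,\infty)$, its residence time.

The process is *total* if all these sums equal $1$. It is *unambiguous* if for each $q$ and $a$ at most one $q'$ has $\Delta(q)(q',a)>0$.

For a finite signed measure $\mu$, write $F(\mu,t)=\mu((-\infty,t])$. Define measures $\mathbf P(q,w)$ by taking $\delta_0$ for the empty word and
$$\mathbf P(q,aw)=\sum_{q'}\Delta(q)(q',a)\;\rho(q)*\mathbf P(q',w).$$
Then $\mathbf P(q,w,t):=F(\mathbf P(q,w),t)$ is the probability of emitting the prefix $w$ within time $t$. The state $s$ is *faster than* $s'$, written $s\preceq s'$, if $\mathbf P(s,w,t)\ge \mathbf P(s',w,t)$ for all $w$ and $t$. Equivalently, the *deficit*
$$\operatorname{def}(s,s')=\sup_{w,t}\big(\mathbf P(s',w,t)-\mathbf P(s,w,t)\big)\in[0,1]$$
is zero.

A class of distributions is *effective* if one can decide whether $F(\mu,t)\ge F(\nu,t)-\varepsilon$ for all $t\le b$. Here $\varepsilon\ge0$ and $b\le\infty$ are given, and $\mu,\nu$ are rational subconvex combinations of convolutions of members of the class. Finitely supported distributions with algebraic atoms and rational masses clearly form an effective class.

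### Previous results

The main results of [1, Paper B] and [2] are the following. To my knowledge they are the best results on this problem.

1. The faster-than problem is undecidable, and it cannot be approximated multiplicatively. The reduction is from probabilistic automata. It needs both ambiguity and at least two labels.
2. With one label, the problem is at least as hard as the Positivity problem for linear recurrences, by way of [3]. Decidability was left open.
3. The inequality $\mathbf P(s,w,t)\ge\mathbf P(s',w,t)-\varepsilon$, for all $w$ and all $t$ *below a given time bound*, is decidable for $\varepsilon>0$. The class must be effective and *slow*, meaning that long words are unlikely to finish within the bound.
4. For unambiguous processes, the problem is stated to be in coNP for every effective class [2, Theorem 7].

Three other lines of work are related. Positivity of linear recurrences over multivariate polynomial rings is undecidable [5]. This does not settle item 2, because $\preceq$ observes only cumulative sums along one time axis. Aubrun and Nechita [6] showed that stochastic dominance between convolution powers can vary irregularly with the exponent. Total variation, a different distance, is approximable for labelled Markov and semi-Markov chains [7, 8].

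### New results

**Theorem A (one label).** *Fix reals $0\le d_0<d_1<\dots<d_{10}$ such that $d_1-d_0,\dots,d_{10}-d_0$ are linearly independent over $\mathbb Q$. The faster-than problem is undecidable for total processes with one label and residence times among $\delta_{d_0},\dots,\delta_{d_{10}}$. In particular, this holds for the effective class given by $d_i=2^{i/11}$.*

Equivalently, take a finite Markov chain with costs from this fixed set. It is undecidable whether the cost of $n$ steps from $s$ is stochastically at most the cost of $n$ steps from $s'$, for every $n$.

**Theorem B (unambiguous processes).** *There is a fixed set of $22$ finitely supported distributions on $\mathbb N$, with rational masses, over which the faster-than problem is undecidable for unambiguous processes. This holds even with two labels, all transition probabilities equal to $1/2$, and no cycles other than self-loops.*

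Both theorems strengthen the undecidability in item 1. Theorem B also shows that item 4 is false, and Section 4.3 locates the error in its proof.

Let $\operatorname{def}_N$ be the deficit with the supremum restricted to $|w|\le N$, still over all $t$.

**Theorem C (no time bound).** *Suppose the means and variances of the residence times are given as algebraic numbers, together with an upper bound on their fourth moments. From the process and a rational $\varepsilon>0$ one can compute $N$ such that*
$$\operatorname{def}_N(s,s')\le\operatorname{def}(s,s')\le\operatorname{def}_N(s,s')+\varepsilon\qquad\text{for all }s,s'.$$
*Hence, over effective classes with such moments, the deficit is computable to any precision.*

No slowness is assumed. The theorem covers exponential, uniform and piecewise polynomial distributions with rational parameters. It also covers the classes in Theorem B and, for algebraic $d_i$, in Theorem A. Corollary 3 shows that the exact threshold test in item 3 becomes undecidable without the time bound, so Theorem C cannot be upgraded to such a test.

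## 2. Quoted results

We use Kronecker's density theorem, elementary facts about finite Markov chains, and the following two results.

**Nine unknowns** (Matiyasevich; see Jones [9]). There is a polynomial $U\in\mathbb Z[m,x_1,\dots,x_9]$ such that
$$H=\{m\in\mathbb N: U(m,x)=0\text{ for some }x\in\mathbb N^9\}$$
is undecidable.

**Martingale Berry–Esseen bound** (Heyde and Brown [10]; Haeusler [11, Theorem 1]). There is an absolute constant $C_0$ with the following property. Let $\xi_1,\dots,\xi_n$ be martingale differences with respect to a filtration $(\mathcal F_j)$, and put $V=\sum_j\mathbb E[\xi_j^2\mid\mathcal F_{j-1}]$. Then
$$\sup_y\Big|\Pr\Big(\sum_j\xi_j\le y\Big)-\Phi(y)\Big|\le C_0\Big(\sum_j\mathbb E\xi_j^4+\mathbb E(V-1)^2\Big)^{1/5},$$
where $\Phi$ is the standard normal distribution function.

## 3. One label: proof of Theorem A

Put $\alpha_i=d_i-d_0$, and rescale time so that $0<\alpha_1<\dots<\alpha_9<\alpha_{10}=1$. Let $G\cong\mathbb Z^{10}$ be the additive group generated by the $\alpha_i$.

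Let $\mathcal R$ be the ring of finitely supported signed measures on $G$ with rational masses, with convolution as product. It is the Laurent polynomial ring over $\mathbb Q$ in $\delta_{\alpha_1},\dots,\delta_{\alpha_{10}}$. All constructions below are symbolic computations in this ring.

Call a sequence $(f_n)_{n\ge0}$ in $\mathcal R$ *recurrent* if $f_n=uA^nv$ for a row $u$, a square matrix $A$ and a column $v$ over $\mathcal R$. Constant sequences, $n\mapsto n$, and $n\mapsto r^n$ for $r\in\mathcal R$ are recurrent. Recurrent sequences are effectively closed under:

- sums, using direct sums of matrices;
- termwise products, using Kronecker products;
- partial sums $n\mapsto\sum_{j<n}f_j$, using block triangular matrices.

### 3.1 Realising a recurrent sequence

The next lemma uses the standard device of recording signs in two copies of a chain (cf. [3, 4]).

**Lemma 1.** *Let $(f_n)$ be a recurrent sequence in which every $f_n$ has total mass zero. One can construct a total one-label process with residence times among the $\delta_{d_i}$, and states $s,s'$, such that $s\preceq s'$ if and only if $F(f_n,t)\ge0$ for all $n$ and $t$.*

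*Proof.* Put $1-Q(z)=\det(I-zA)$. By Cramer's rule,
$$\sum_{n\ge0}f_nz^{n+1}=\frac{B(z)}{1-Q(z)},\qquad B,Q\in z\mathcal R[z].\tag{1}$$
Total mass is a ring homomorphism, so every coefficient of $B$ has mass zero. The elements of mass zero form the ideal generated by the $\delta_0-\delta_{\alpha_i}$. We can therefore compute expansions
$$Q=\sum_{j\in J}c_j\delta_{g_j}z^{e_j},\qquad B=\sum_{j\in J'}c_j\delta_{g_j}(\delta_0-\delta_{\alpha_{i(j)}})z^{e_j},$$
where $J,J'$ are disjoint finite sets, $c_j\in\mathbb Q\setminus\{0\}$, $g_j\in G$ and $e_j\ge1$.

Write $g_j=\sum_{i=0}^{10}a_{ji}d_i$ with integers $a_{ji}$ satisfying $\sum_i a_{ji}=0$. Choose a positive integer $L$ larger than all $|a_{ji}|$, and put $\Lambda=L\sum_i d_i$. Let $\ell_j$ be a list that starts with $d_0$ and contains each $d_i$ exactly $e_jL+a_{ji}$ times. This list has length $11Le_j$ and sum $e_j\Lambda+g_j$. Choose a rational $\eta>0$ with $\sum_{j\in J\cup J'}|c_j|\eta^{e_j}\le1$.

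The process has the following parts.

- There is a sink, with delay $d_0$ and a self-loop.
- For each $i\ge1$ there are two *exits* $E_{i,+}$ and $E_{i,-}$. Each is a deterministic path of two states leading to the sink. The delays are $(d_0,d_i)$ on $E_{i,+}$ and $(d_i,d_0)$ on $E_{i,-}$.
- There are two *hubs* $h_+$ and $h_-$, with delay $d_0$. From $h_\tau$, the process chooses $j\in J\cup J'$ with probability $|c_j|\eta^{e_j}$, and otherwise goes to the sink.
- After choosing $j$ at $h_\tau$, it follows a private deterministic path. The delays of the hub and of this path together form the list $\ell_j$. With $\tau'=\tau\operatorname{sgn}c_j$, the path leads to $h_{\tau'}$ if $j\in J$, and to $E_{i(j),\tau'}$ if $j\in J'$.

Take $s=h_+$ and $s'=h_-$, and couple the two runs by making the same choices. Their signs are always opposite. Their elapsed times agree after every step, except the step that leaves the first state of an exit.

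Consider a sequence of choices $j_1,\dots,j_r\in J$ and $j_{r+1}\in J'$ with $\sum_l e_{j_l}=n+1$. Its exceptional step has number $N=11L(n+1)+1$. Writing $a$ for the label, its contribution to $\mathbf P(s,a^N)-\mathbf P(s',a^N)$ is
$$\eta^{n+1}\,\delta_{(n+1)\Lambda+d_0}\,\big(\delta_0-\delta_{\alpha_{i(j_{r+1})}}\big)\prod_{l=1}^{r+1}c_{j_l}\delta_{g_{j_l}}.$$
Summing over all such sequences and using (1) gives
$$\mathbf P(s,a^N)-\mathbf P(s',a^N)=\eta^{n+1}\,\delta_{(n+1)\Lambda+d_0}\,f_n.$$
For $N$ not of this form the difference is zero. ∎

### 3.2 Isolating one atom

We now construct measures whose distribution functions are nonnegative everywhere, yet can single out one point $x\in\mathbb N^9$. The construction rests on the balance property familiar from Sturmian words: two half-open intervals of the same length contain numbers of integers that differ by at most one.

Put $\beta=\alpha_1$, $\zeta=\alpha_2$ and $\alpha\cdot x=\sum_{i=1}^9\alpha_ix_i$. Let $K_N=\sum_{j=-N}^N\delta_j$, and write $\{y\}$ for the fractional part of $y$. For $n\ge1$ and $x\in\{0,\dots,n-1\}^9$, define
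$$\kappa_{n,x}=(\delta_0-\delta_{n\beta})\big(K_{12n}\,\delta_{n\zeta+\alpha\cdot x}-K_n\big)+\delta_{-n}-\delta_{2n}.$$
This measure has mass zero.

**Lemma 2.** *We have $F(\kappa_{n,x},t)\ge0$ for every $t$. Moreover,*
$$F(\kappa_{n,x},0)=\mathbf 1\big[\{-n\zeta-\alpha\cdot x\}<\{n\beta\}\big].$$

*Proof.* The value $W_N(y)=F((\delta_0-\delta_{n\beta})K_N,y)$ counts the integers in $(y-n\beta,y]\cap[-N,N]$. It is therefore at most
$$W(y)=\lfloor y\rfloor-\lfloor y-n\beta\rfloor=\lfloor n\beta\rfloor+\mathbf 1\big[\{y\}<\{n\beta\}\big],$$
with equality if $(y-n\beta,y]\subseteq[-N,N]$. With $y=t-n\zeta-\alpha\cdot x$, we have
$$F(\kappa_{n,x},t)=W_{12n}(y)-W_n(t)+\mathbf 1[-n\le t<2n].$$

If $t\notin[-n,2n)$, then $W_n(t)=0$ and this expression is nonnegative. If $t\in[-n,2n)$, then $-11n<y<2n$, so $W_{12n}(y)=W(y)\ge\lfloor n\beta\rfloor$. Since $W_n(t)\le\lfloor n\beta\rfloor+1$, the expression is again nonnegative.

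Finally, $\beta$ is irrational, so $W_n(0)=W(0)=\lfloor n\beta\rfloor+1$. This gives the formula at $t=0$. ∎

### 3.3 The reduction

Given $m\in\mathbb N$, define
$$\psi(x)=2^{-(x_1+\dots+x_9)}\big(U(m,x)^2-1\big),\qquad f_n=\sum_{x\in\{0,\dots,n-1\}^9}\psi(x)\,\kappa_{n,x}.$$
In particular $f_0=0$. The function $\psi$ is absolutely summable on $\mathbb N^9$, and every $f_n$ has mass zero.

*The sequence $(f_n)$ is recurrent, effectively in $m$.* Let $S_n=\sum\psi(x)\delta_{\alpha\cdot x}$ and $s_n=\sum\psi(x)$, both summed over the same box. Then
$$f_n=(\delta_0-\delta_\beta^{\,n})\big(K_{12n}\,\delta_\zeta^{\,n}S_n-K_ns_n\big)+(\delta_{-1}^{\,n}-\delta_2^{\,n})s_n.$$
Expanding $U^2-1$ into monomials expresses $S_n$ as a rational linear combination of products
$$\prod_{i=1}^9\ \sum_{j<n}j^{e_i}(\delta_{\alpha_i}/2)^j.$$
So $S_n$ is recurrent, and likewise $s_n$. For a fixed integer $c\ge1$, the sequence
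$$K_{cn}=\delta_0+\sum_{j<n}\ \sum_{i=1}^c\big(\delta_c^{\,j}\delta_i+\delta_{-c}^{\,j}\delta_{-i}\big)$$
is also recurrent. The closure properties now give the claim.

*Suppose $m\notin H$.* Then $\psi\ge0$, so Lemma 2 gives $F(f_n,t)\ge0$ for all $n$ and $t$.

*Suppose $m\in H$.* Choose $x^*$ with $U(m,x^*)=0$, so that $\psi(x^*)<0$. Let $\|\cdot\|$ denote the distance to $\mathbb Z$. Since $1,\alpha_1,\dots,\alpha_9$ are linearly independent over $\mathbb Q$, we have $\|\alpha\cdot(x-x^*)\|>0$ for all $x\ne x^*$. By dominated convergence, there is $\varepsilon\in(0,1/4)$ with
$$\sum_{x\ne x^*,\ \|\alpha\cdot(x-x^*)\|<2\varepsilon}|\psi(x)|<|\psi(x^*)|.\tag{2}$$
The numbers $1,\beta,\zeta$ are also linearly independent. By Kronecker's theorem, there is $n>\max_i x_i^*$ with
$$\{n\beta\}\in(\varepsilon,2\varepsilon),\qquad\{-n\zeta-\alpha\cdot x^*\}\in(0,\varepsilon).$$
By Lemma 2, $F(f_n,0)$ is the sum of $\psi(x)$ over those $x$ in the box with $\{-n\zeta-\alpha\cdot x\}<\{n\beta\}$. These $x$ include $x^*$, and all of them satisfy $\|\alpha\cdot(x-x^*)\|<2\varepsilon$. Hence (2) gives $F(f_n,0)<0$.

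Lemma 1 thus produces a process in which $s\preceq s'$ if and only if $m\notin H$. This proves Theorem A. ∎

**Corollary 3.** *For each fixed rational $\varepsilon\in[0,1)$, it is undecidable whether $\operatorname{def}(s,s')\le\varepsilon$, for one-label processes over the class of Theorem A.*

*Proof.* Add two states $\tilde s,\tilde s'$ with delay $d_0$. With probability $1-\varepsilon$ they move to $s$ and $s'$ respectively. With the remaining probability, $\tilde s$ halts and $\tilde s'$ moves to the sink. Then
$$\mathbf P(\tilde s',a^{n+1},t+d_0)-\mathbf P(\tilde s,a^{n+1},t+d_0)=(1-\varepsilon)\big(\mathbf P(s',a^n,t)-\mathbf P(s,a^n,t)\big)+\varepsilon\,\mathbf 1[t\ge nd_0].$$
Every violation $(n,t)$ of $s\preceq s'$ has $t\ge nd_0$, because $d_0$ is the smallest delay. So $\operatorname{def}(\tilde s,\tilde s')\le\varepsilon$ if and only if $s\preceq s'$. ∎

## 4. Unambiguous processes: proof of Theorem B

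### 4.1 Every polynomial inequality is a dominance question

**Proposition 4.** *Given $\Psi\in\mathbb Z[n_1,\dots,n_k]$, one can compute $t^*\in\mathbb N$ and finitely supported distributions $\mu_0,\dots,\mu_k,\nu_0,\dots,\nu_k$ on $\mathbb N$, with rational masses, with the following property. For $n\in\mathbb N^k$ put*
$$\mu^{(n)}=\mu_0*\mu_1^{*n_1}*\dots*\mu_k^{*n_k},\qquad\nu^{(n)}=\nu_0*\nu_1^{*n_1}*\dots*\nu_k^{*n_k}.$$
*Then $F(\mu^{(n)},t)-F(\nu^{(n)},t)$ is nonnegative at every integer $t\ne t^*$, and at $t^*$ it has the same sign as $\Psi(n)$.*

*Proof.* A nonzero polynomial $f$ with nonnegative coefficients *represents* the distribution with generating function $f/f(1)$. Suppose $f$ and $g$ represent $\mu$ and $\nu$, and $f(1)=g(1)$. Then the coefficient of $x^t$ in $(f-g)/(1-x)$ is
$$f(1)\big(F(\mu,t)-F(\nu,t)\big).$$
Fix an integer $d\ge\max(2,\deg\Psi)$.

**Step 1: dominance that fails at exactly one convolution power.** This step and the separation of blocks in Step 3 are in the spirit of examples in [6]. Put
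$$\theta=\frac1{2d\,4^{d+1}},\qquad\theta'=(4\theta)^{d+1},$$
so that $4\theta<1$ and $d\theta'=\theta^d/2$. Define
$$a=1-\theta+\theta x^2,\qquad b=(1-\theta')x+\theta'x^{8(d+1)},$$
and, for $r\ge0$,
$$g_r^-=\frac{a^r-x^{d-1}b^r}{1-x},\qquad g_r^+=\frac{a^r-x^db^r}{1-x}=g_r^-+x^{d-1}b^r.$$

*Claim.* All coefficients of all $g_r^\pm$ are nonnegative, except that $g_d^-$ has a coefficient $-\gamma_-<0$ at $x^{2d-1}$. The coefficient $\gamma_+$ of $g_d^+$ at $x^{2d-1}$ is positive.

Let $A_r$ and $B_r$ be sums of $r$ independent variables with generating functions $a$ and $b$ respectively. The coefficient of $x^t$ in $g_r^-$ is
$$\Pr(B_r+d-1>t)-\Pr(A_r>t).$$
Since $A_r\le2r$ and $B_r\ge r$, this is nonnegative unless $r+d-1\le t<2r$. We examine that range.

- For $r<d$, the range is empty.
- For $r=d$, it contains only $t=2d-1$. There the coefficient is $1-(1-\theta')^d-\theta^d\le d\theta'-\theta^d<0$.
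- For $r>d$, take $t$ in the range and put $j=\lfloor t/2\rfloor+1$. Then $d+1\le j\le r$ and $j>r/2$, so
$$\Pr(A_r>t)\le\binom rj\theta^j\le(4\theta)^j.$$
Put $l=\lfloor j/(d+1)\rfloor$. Then $1\le l\le r$ and $l\ge j/(2(d+1))>r/(4(d+1))$. With probability $(\theta')^l\ge(4\theta)^j$, the first $l$ summands of $B_r$ all equal $8(d+1)$. In that event $B_r>2r>t$. So the coefficient is nonnegative.

Finally, $g_r^+\ge g_r^-$ coefficientwise, and $\gamma_+=1-\theta^d$. This proves the claim.

**Step 2: placing $\Psi$ in one coefficient.** Set $n_0=d$. For $e\in\mathbb N^{k+1}$, write $|e|=\sum_{i=0}^ke_i$ and $\binom ne=\prod_{i=0}^k\binom{n_i}{e_i}$.

The products $\prod_{i\ge1}\binom{n_i}{e_i}$ of degree at most $d$ form a basis of the polynomials of degree at most $d$. Also $\binom d{e_0}\ne0$ for $e_0\le d$. So we can compute rationals $c_e$ with
$$\Psi(n)=\sum_{|e|=d}c_e\binom ne.\tag{3}$$

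For $0\le i\le k$, let $w_i=(d+1)^i$ and
$$Y_i(y)=(1+y)^{w_i}(2+y)^{w_k-w_i}.$$
Put $Y^e=\prod_iY_i^{e_i}$ and $D=dw_k$. For $|e|=d$, the polynomial $Y^e$ is monic of degree $D$, with nonnegative coefficients and constant term at least $1$. Its order of vanishing at $-1$ is $\sum_ie_iw_i$. These orders are distinct, so the $Y^e$ with $|e|=d$ are linearly independent.

Choose a rational linear functional $\lambda$ on polynomials of degree at most $D$ with $\lambda(Y^e)=c_e$ for all $|e|=d$. Put
$$h_0=\sum_{j=0}^D\lambda(y^j)\,y^{2D-j}.$$
For $|e|=d$, the product $h_0Y^e$ has exponents in $[D,3D]$ and has coefficient $c_e$ at $y^{2D}$. Let $M\ge1$ be an integer bounding the absolute values of all coefficients of these finitely many products. Set
$$h=h_0+M\sum_{0\le j<D}y^j+M\sum_{2D<j\le3D}y^j.$$

After multiplication by $Y^e$, the added terms contribute nothing at exponent $2D$. They contribute at least $M$ at each exponent in $[D,2D)$, through the leading term of $Y^e$. They also contribute at least $M$ at each exponent in $(2D,3D]$, through its constant term. Hence:

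$(*)$ *For $|e|=d$, the coefficient of $y^{2D}$ in $hY^e$ is $c_e$, and all other coefficients are nonnegative.*

Write $h=h_+-h_-$, where $h_\pm$ have nonnegative coefficients. Note that $h_+\ne0$.

**Step 3: assembly.** Choose an integer $V$ larger than the degrees of $g_d^\pm$, and substitute $y=x^V$ from now on. Put
$$u=\frac{h_+}{\gamma_+}+\frac{h_-}{\gamma_-},\qquad v=x^d\frac{h_+}{\gamma_+}+x^{d-1}\frac{h_-}{\gamma_-}.$$
These have nonnegative coefficients, and $u(1)=v(1)>0$. Define
$$G_r=\frac{ua^r-vb^r}{1-x}=\frac{h_+g_r^+}{\gamma_+}+\frac{h_-g_r^-}{\gamma_-}.$$

By Step 1, $G_r$ has nonnegative coefficients for $r\ne d$. Also, $G_d-x^{2d-1}h$ has nonnegative coefficients and no exponent congruent to $2d-1$ modulo $V$. Put $t_0=2DV+2d-1$. By $(*)$, for $|e|=d$ the polynomial $G_dY^e$ has coefficient $c_e$ at $x^{t_0}$, and its other coefficients are nonnegative.

Choose an integer $J$ larger than $t_0$ and larger than the degree in $x$ of $G_{|e|}Y^e$ for every $|e|<d$. For $0\le i\le k$ put
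$$p_i=1+x^Ja\,Y_i,\qquad q_i=1+x^Jb\,Y_i.$$
Then $p_i(1)=q_i(1)$. The binomial theorem gives
$$\frac{u\prod_{i=0}^kp_i^{n_i}-v\prod_{i=0}^kq_i^{n_i}}{1-x}=\sum_e\binom ne\,x^{J|e|}\,G_{|e|}\,Y^e.\tag{4}$$

Let $t^*=dJ+t_0$. Every summand in (4) has nonnegative coefficients away from $x^{t^*}$. Summands with $|e|<d$ have degree below $dJ$. Summands with $|e|>d$ have only exponents at least $(d+1)J>t^*$. By (3), the coefficient of $x^{t^*}$ in (4) is therefore exactly $\Psi(n)$.

Let $\mu_0,\nu_0$ be represented by $up_0^d,vq_0^d$. For $i\ge1$, let $\mu_i,\nu_i$ be represented by $p_i,q_i$. These distributions have the required property. ∎

### 4.2 The reduction

Apply Proposition 4 once, with $k=10$, to
$$\Psi(n)=n_1n_2\cdots n_{10}\,\big(U(n_1-1,n_2-1,\dots,n_{10}-1)^2-1\big).$$
This fixes the $22$ distributions.

Given $m$, form a line of states. It consists of one state of type $0$, then $m+1$ states of type $1$, then one state of each type $2,\dots,10$. Every state emits each of the labels $\mathtt 0,\mathtt 1$ with probability $1/2$.

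- At types $0$ and $1$, both labels move to the next state.
- At types $2,\dots,9$, the label $\mathtt 0$ stays and the label $\mathtt 1$ moves to the next state.
- At type $10$, both labels stay.

Take two disjoint copies of this line, with first states $s$ and $s'$. States of type $i$ have residence time $\mu_i$ in the first copy and $\nu_i$ in the second. The resulting process is unambiguous.

For a nonempty word $w$, let $n_i$ be the number of its letters emitted at states of type $i$. Then
$$\mathbf P(s,w)=2^{-|w|}\mu^{(n)},\qquad\mathbf P(s',w)=2^{-|w|}\nu^{(n)}.$$
By Proposition 4, $w$ violates $s\preceq s'$ exactly when $\Psi(n)<0$.

If some $n_i$ is zero, then $\Psi(n)=0$. The remaining vectors that occur are exactly those with $n_1=m+1$ and $n_2,\dots,n_{10}\ge1$. So $s\preceq s'$ if and only if $m\notin H$. This proves Theorem B. ∎

Adding $1$ to every residence time does not change $\preceq$. The theorem therefore also holds with strictly positive delays.

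### 4.3 The error in the coNP argument

The algorithm in [1, Paper B] and [2] rests on [2, Proposition 2]. That proposition asserts that $s\preceq s'$ forces dominance on every pair of simultaneously reachable loops. Its proof writes the duration of $n$ traversals of a loop as $nX$. In fact this duration is a sum of $n$ independent copies of $X$.

Here is a counterexample with one label and four states. Take the generating functions
$$c=\frac{1+x}2,\qquad a=\frac{1+2x^2}3,\qquad b=\frac{2x+x^3}3.$$
Let $s$ and $s'$ both have residence time $c$. Let them move with probability $1$ to self-looping states with residence times $a$ and $b$ respectively. Since
$$\frac{c\,(a^n-b^n)}{1-x}=\frac{1+x^3}{6}\sum_{i<n}a^ib^{n-1-i}$$
has nonnegative coefficients, we have $s\preceq s'$. But the first loop finishes by time $1$ with probability $1/3$, and the second with probability $2/3$. The loop criterion is thus not necessary for $s\preceq s'$.

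## 5. Approximation without a time bound: proof of Theorem C

We compute $N$ with $\operatorname{def}\le\operatorname{def}_N+8\varepsilon$; replacing $\varepsilon$ by $\varepsilon/8$ then gives the theorem. The idea is that a long word of non-negligible probability has a periodic tail. We shorten that tail and adjust the deadline.

### Step 1: reduction to periodic tails

Call a state $q$ *rigid* if, for every $n$, it emits some word of length $n$ with probability $1$. These words are the prefixes of one infinite word $\omega_q$.

A state $q$ is rigid exactly when, for every $n$, all states reachable from $q$ in exactly $n$ steps emit one common label with probability $1$. These sets of states form an eventually periodic sequence, so rigidity is decidable.

Rigid states lose no probability mass, and their successors are rigid. They therefore form a finite Markov chain. Let $C$ be its set of recurrent states.

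There are $L$ and $\theta<1$ such that, from any non-rigid state, each word of length $L$ has probability at most $\theta$. So the probability of emitting a given word of length $jL$ and ending in a non-rigid state is at most $\theta^j$. From a rigid state, $C$ is reached almost surely and never left. Consequently
$$\max_{s\in S,\ |u|=n}\Pr(\text{the run from }s\text{ emits }u\text{ and is then outside }C)\longrightarrow0\quad(n\to\infty).$$
This maximum is a computable rational for each $n$. Search for $n_0$ at which it is at most $\varepsilon$.

For $|u|=n_0$ and $q\in C$, let $\lambda_{s,u,q}$ be the part of the measure $\mathbf P(s,u)$ contributed by runs that end in $q$. Let $\tau_{q,n}$ be the law of the sum $T_n$ of the first $n$ residence times from $q$. For a word $v$ of length $n$, put
$$C(v)=\{q\in C: v\text{ is a prefix of }\omega_q\}.$$
Then for all $s$ and $t$,
$$0\le\mathbf P(s,uv,t)-\sum_{q\in C(v)}F(\lambda_{s,u,q}*\tau_{q,n},t)\le\varepsilon.\tag{5}$$

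Put $\Pi=|S|!$. Each $q\in C$ lies on a cycle of length at most $|S|$, so $\omega_q$ has period $\Pi$. It follows that
$$C(v')=C(v)\quad\text{if }C(v)\ne\emptyset\text{ and }v'\text{ is a prefix of }v\text{ with }|v'|\ge\Pi.\tag{6}$$

By a *component* we mean one of the finitely many triples $(s,u,q)$ with $\lambda_{s,u,q}\ne0$. If there are none, (5) shows that $N=n_0$ works. So assume there is at least one.

### Step 2: effective limit laws

Fix a component $(s,u,q)$. Let $Z$ have the law $\lambda_{s,u,q}$, normalised to mass $1$, and let $Z$ be independent of the run $q_0=q,q_1,\dots$. Then $\mathbb EZ$ is at most $n_0$ times the largest mean residence time. Let $X_j$ be the residence time at step $j$ of this run.

Let $Q$ and $\pi$ be the transition matrix and stationary law of the recurrent class of $q$. Let $r$ be the vector of mean residence times on this class, and put $m=\pi\cdot r$. We use the standard martingale decomposition. Solve $(I-Q)h=r-m\mathbf 1$ and set
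$$D_j=X_j-m+h(q_{j+1})-h(q_j).$$
Given the history up to arrival in $q_j$, the variable $D_j$ has mean zero and a variance $\phi(q_j)$ that depends only on $q_j$. Put $\sigma^2=\pi\cdot\phi$. The numbers $m$ and $\sigma^2$ are computable algebraic numbers, so they can be compared exactly. We have
$$Z+T_n-nm=\sum_{j<n}D_j+E_n,\qquad E_n=Z+h(q_0)-h(q_n).\tag{7}$$

Let $G_n$ be the distribution function of (7). All implied constants below are computable. We have
$$\mathbb E|E_n|=O(1),\qquad\mathbb E|Z+T_n-nm|=O(\sqrt n).\tag{8}$$

*Case $\sigma>0$.* Apply the same decomposition with $\phi(q_j)$ in place of $X_j$. This gives
$$\mathbb E\Big(\sum_{j<n}\phi(q_j)-n\sigma^2\Big)^2=O(n).$$
Also $\mathbb ED_j^4=O(1)$. The martingale Berry–Esseen bound, applied to the variables $D_j/(\sigma\sqrt n)$, gives an error $O(n^{-1/5})$. Since $\Pr(|E_n|>n^{1/4})=O(n^{-1/4})$ and $\Phi$ is Lipschitz, we obtain
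$$\sup_y\big|G_n(y)-\Phi\big(y/(\sigma\sqrt n)\big)\big|=O(n^{-1/5}).\tag{9}$$

*Case $\sigma=0$.* All $D_j$ vanish almost surely, so $G_n$ is the distribution function of $E_n$. The period of $Q$ divides $\Pi$, and $Q^\Pi$ is primitive on each cyclic class. Hence the law of $q_n$ converges at a computable geometric rate along each residue class modulo $\Pi$. Since $Z$ is independent of $q_n$, the same holds for $G_n$ in the uniform norm.

### Step 3: matching deadlines

By (8) and Markov's inequality, we can compute $K,R>0$ such that for all $n\ge1$:

- every component has $G_n(-K\sqrt n)\le\varepsilon$ and $G_n(K\sqrt n)\ge1-\varepsilon$;
- every component with $\sigma=0$ has $G_n(-R)\le\varepsilon$ and $G_n(R)\ge1-\varepsilon$.

Compute $g>0$ such that distinct values of $m$ among the components differ by at least $g$. By Step 2, we can then compute $n_1\ge\Pi$ such that for all $n,n'\ge n_1$:

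1. $R\le K\sqrt n\le gn/2$;
2. for components with $\sigma>0$, both the left side of (9) and $R/(\sigma\sqrt n)$ are at most $\varepsilon$;
3. for components with $\sigma=0$, $\sup_y|G_n(y)-G_{n'}(y)|\le\varepsilon$ whenever $n\equiv n'\pmod\Pi$.

**Lemma 5.** *Let $n\ge n'\ge n_1$ with $n\equiv n'\pmod\Pi$. For every $t$ there is $t'$ such that, simultaneously for all components,*
$$\big|\Pr(Z+T_n\le t)-\Pr(Z+T_{n'}\le t')\big|\le3\varepsilon.$$

*Proof.* Among the values of $m$, let $m_*$ be one nearest to $t/n$. Put $y=t-nm_*$ and $t'=n'm_*+y'$, where
$$y'=\begin{cases}y&\text{if }|y|\le R,\\[2pt] \operatorname{sgn}(y)\,\max\!\big(R,\ \sqrt{n'}\,\min(K,|y|/\sqrt n)\big)&\text{otherwise.}\end{cases}$$
By condition 1, $|y'|\le K\sqrt{n'}\le gn'/2$. There are three kinds of component.

*Components with $m\ne m_*$.* Suppose $m>m_*$. Then
$$t-nm\le-gn/2\le-K\sqrt n,\qquad t'-n'm\le-gn'/2\le-K\sqrt{n'}.$$
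So both probabilities are at most $\varepsilon$. Symmetrically, if $m<m_*$, both are at least $1-\varepsilon$.

*Components with $m=m_*$ and $\sigma=0$.* If $|y|\le R$, apply condition 3. Otherwise $y$ and $y'$ have the same sign and absolute value at least $R$. The two probabilities then both lie in $[0,\varepsilon]$ or both lie in $[1-\varepsilon,1]$.

*Components with $m=m_*$ and $\sigma>0$.* If $|y|>K\sqrt n$, then $y'=\operatorname{sgn}(y)K\sqrt{n'}$. Again the probabilities both lie in $[0,\varepsilon]$ or both lie in $[1-\varepsilon,1]$. Otherwise the definition of $y'$ gives
$$\big|y/\sqrt n-y'/\sqrt{n'}\big|\le R/\sqrt{n'}.$$
Since $\Phi$ is $1$-Lipschitz, condition 2 bounds the difference by $3\varepsilon$. ∎

### Step 4: conclusion

Let $N=n_0+n_1+\Pi$. Take a deadline $t$ and a word $uv$ longer than $N$, with $|u|=n_0$ and $|v|=n$.

If $C(v)=\emptyset$, then (5) gives $\mathbf P(s',uv,t)-\mathbf P(s,uv,t)\le\varepsilon$. This suffices, because $\operatorname{def}_N\ge0$.

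Otherwise choose $n'\in[n_1,n_1+\Pi)$ congruent to $n$ modulo $\Pi$. Let $v'$ be the prefix of $v$ of length $n'$, and take $t'$ from Lemma 5. By (6), $C(v')=C(v)$. For each starting state, the masses of the measures $\lambda_{s,u,q}$ sum over $q$ to at most $1$. So the sum in (5) changes by at most $3\varepsilon$ when $(v,t)$ is replaced by $(v',t')$. Applying (5) to both $s$ and $s'$ gives
$$\mathbf P(s',uv,t)-\mathbf P(s,uv,t)\le\mathbf P(s',uv',t')-\mathbf P(s,uv',t')+8\varepsilon.$$
Since $|uv'|\le N$, this proves $\operatorname{def}\le\operatorname{def}_N+8\varepsilon$.

Only finitely many words enter $\operatorname{def}_N$. Over an effective class it can therefore be approximated by bisection. For exponential or piecewise polynomial densities, a grid search already suffices: the distribution functions for nonempty words are computable and have computable Lipschitz and tail bounds. This proves Theorem C. ∎

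## 6. What remains open

Theorem A uses incommensurable delays. It does not settle the one-label problem with rational deterministic delays or with exponential residence times, where Positivity-hardness remains the best lower bound I know. Theorem B uses only rational data, but its distributions are discrete. It does not settle the unambiguous problem with exponential residence times, for which the argument of [2] no longer applies.
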